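\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Universal Method Lower Bound\\ for Coppersmith-Winograd Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alman~\cite{alman}, and independently Christandl, Vrana and Zuiddam~\cite{cvz}, showed that no degeneration of a power of a Coppersmith-Winograd tensor $CW_q$ can certify that the matrix multiplication exponent is below $2.16805$. We give a short proof of this theorem from the definitions, for every $q$ and over every field.

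We put positive weights on the variables so that the three weights in each term multiply to at least $1$. Gaussian elimination carries such weights across any degeneration to a direct sum of matrix multiplication tensors, and the AM-GM inequality then bounds the size of that sum. The proof uses no slice rank, subrank or support functionals, and it needs no entropy estimates, symmetrization or numerical optimization.
\end{abstract}

\section{Introduction}

The exponent $\omega$ is the infimum of the numbers $\rho$ for which $O(n^\rho)$ field operations suffice to multiply $n \times n$ matrices. Most upper bounds on $\omega$ start from a tensor $T$ of small asymptotic rank, transform a power of $T$ into a direct sum of matrix multiplication tensors, and apply Sch\"onhage's asymptotic sum inequality~\cite{schonhage}. When the transformation may be any degeneration, Alman and Vassilevska Williams~\cite{aw} call this the \emph{Universal Method}, and they denote the best bound it can extract from $T$ by $\omega_u(T)$.

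For more than three decades, the record bounds came from the tensors $CW_q$ of Coppersmith and Winograd~\cite{cw}. The recent bound $\omega \leq 9/4$~\cite{openai} (see~\cite{abz,dlsw} for arbitrary fields) uses polynomial multiplication tensors instead. As Li~\cite{li} points out, applying the new techniques to $CW_q$ would still be subject to the following limit.

\begin{theorem}[\cite{alman,cvz}] \label{thm:main}
Over every field, $\omega_u(CW_q) \geq 2.16805$ for every positive integer $q$.
\end{theorem}

The existing proofs pass through an auxiliary tensor parameter, such as asymptotic slice rank or a support functional, and import theorems about how that parameter behaves. This suggests a question.

\begin{question} \label{q}
Can Theorem~\ref{thm:main} be read off directly from the three matrices which define a degeneration?
\end{question}

\subsection{Our Results}

We answer Question~\ref{q} affirmatively. A \emph{weighting} of a tensor $T$ over variable sets $X,Y,Z$ assigns a positive real number $\mu(\cdot)$ to each variable, so that
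$$\mu(x)\,\mu(y)\,\mu(z) \geq 1 \qquad \text{for every term } xyz \text{ of } T.$$
Its \emph{cost} is the largest of the three totals $\sum_{x \in X} \mu(x)$, $\sum_{y \in Y} \mu(y)$ and $\sum_{z \in Z} \mu(z)$. The heart of the paper is a direct proof of one inequality.

\begin{theorem} \label{thm:weights}
If $T$ has a weighting of cost $\Lambda$, and $T$ degenerates to $\bigoplus_{\ell=1}^m \langle a_\ell, b_\ell, c_\ell \rangle$, then
$$\sum_{\ell=1}^m (a_\ell b_\ell c_\ell)^{2/3} \leq \Lambda.$$
\end{theorem}

There is no error term, and the summands may have different shapes. Weightings multiply under tensor products, so one weighting of $CW_q$ handles all of its powers. Theorem~\ref{thm:main} then follows from an explicit choice of weights, as does its extension in~\cite{alman} to the generalized tensors $CW_{q,\sigma}$. We do not address the results of~\cite{alman} on the completeness of the Laser Method.

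\subsection{Other Related Work}

\paragraph{Earlier Proofs}
Alman's proof~\cite{alman} quotes three results: that slice rank cannot increase under degeneration~\cite{sawintao}, that independent tensors have full slice rank~\cite{tao}, and that matrix multiplication degenerates to a large independent tensor~\cite{strassen87}. It then reduces to summands of a single shape, symmetrizes them, and estimates the slice rank of $CW_q^{\otimes n}$ using multinomial coefficients and Stirling's formula. The resulting optimization problem is solved by software for $q \leq 8$, with a separate argument for larger $q$.

Christandl, Vrana and Zuiddam~\cite{cvz} combine the asymptotic subrank of matrix multiplication with Strassen's theory of support functionals~\cite{strassen91}. Christandl, Le Gall, Lysikov and Zuiddam~\cite{cllz} apply the support functionals to matrix multiplication directly, and also treat the rectangular case. Their argument is brief once Strassen's theorems on these functionals are granted. The proof below uses none of these results.

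\paragraph{Sources of Our Ideas}
The closest earlier work is Strassen's~\cite{strassen91} (see~\cite[Section~2]{universal} for an exposition). Theorem~\ref{thm:weights} can also be deduced from his theory, since the cost of a weighting bounds his upper support functional with uniform parameters. Our contribution is the direct proof.

Lemma~\ref{lem:order} is Strassen's observation that the support of matrix multiplication is an antichain. Gaussian elimination against an antichain appears in his work, and in that of Sawin and Tao~\cite{sawintao} on slice rank. We run the elimination over $\F[\lambda]$ on the degeneration itself, so that no separate argument about limits of tensors is needed. The cancellation step in Lemma~\ref{lem:elim} is the usual one in the reduction of polynomial matrices (see e.g.~\cite{ms}). The exponential weights in Section~\ref{sec:cw} come from the exponential moment estimate familiar from the cap set bound~\cite{eg,blasiak}. Weights on variables with an additive constraint on each term appear in Derksen's work on $G$-stable rank~\cite{derksen}.

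\subsection{Outline}
Section~\ref{sec:overview} sketches the argument and Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:tools} proves Theorem~\ref{thm:weights}. Section~\ref{sec:cw} deduces Theorem~\ref{thm:main}, using a one-variable inequality which is checked in Appendix~\ref{app}.

\section{Proof Overview} \label{sec:overview}

\paragraph{Section~\ref{sec:tools}: Moving Weights Across a Degeneration}
Suppose $T$ degenerates to a direct sum $M$ of matrix multiplication tensors. If the degeneration only deleted and renamed variables, then $M$ would inherit a weighting from $T$. A general degeneration mixes the variables, but elimination still assigns to each variable of $M$ its own pivot among the variables of $T$. We give each variable the weight of its pivot, and show that the result is a weighting of $M$. By AM-GM, any weighting of $M$ has cost at least $\sum_\ell (a_\ell b_\ell c_\ell)^{2/3}$.

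\paragraph{Section~\ref{sec:cw}: Weighting $CW_q$}
The variables of $CW_q$ have grades $0$, $1$ and $2$, and the grades in each term add up to $2$. Giving weight $t^{d-2/3}$ to the variables of grade $d$ therefore yields a weighting for every $t>0$. The single formula $t = 16/(9(q+2))$ is good enough for all $q \geq 1$.

\section{Preliminaries} \label{sec:prelim}

\subsection{Tensor Basics}

Fix any field $\F$. A \emph{tensor} over disjoint finite sets of variables $X,Y,Z$ is a trilinear form $T = \sum T_{xyz}\, xyz$ with coefficients in $\F$. Its \emph{terms} are the monomials $xyz$ with $T_{xyz} \neq 0$. For vectors $u,v,w$ indexed by $X,Y,Z$, with entries in $\F[\lambda]$, we write $T(u,v,w) = \sum T_{xyz}\, u_x v_y w_z$.

The power $T^{\otimes n}$ is the tensor over $X^n, Y^n, Z^n$ whose coefficients are the $n$-fold products of those of $T$. The \emph{rank} $R(T)$ is the least number of products of three linear forms which add up to $T$, and the \emph{asymptotic rank} is $\tilde{R}(T) = \liminf_n R(T^{\otimes n})^{1/n}$. The matrix multiplication tensors are
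$$\langle a,b,c \rangle = \sum_{i=1}^a \sum_{j=1}^b \sum_{k=1}^c x_{ij}\, y_{jk}\, z_{ki},$$
and $\oplus$ denotes a sum of tensors on disjoint variables.

\subsection{Degenerations and the Universal Method}

A tensor $T$ over $X',Y',Z'$ \emph{degenerates} to a tensor $M$ over $X,Y,Z$ if there are an integer $h \geq 0$ and matrices $A \in \F[\lambda]^{X' \times X}$, $B \in \F[\lambda]^{Y' \times Y}$, $C \in \F[\lambda]^{Z' \times Z}$ such that
\begin{equation} \label{eq:degen}
T(Au,Bv,Cw) = \lambda^h M(u,v,w) + \lambda^{h+1} E(u,v,w)
\end{equation}
identically in $u,v,w$, for some trilinear form $E$ with coefficients in $\F[\lambda]$. Allowing entries in $\F(\lambda)$ gives the same notion, since one can clear denominators.

When $T^{\otimes n}$ degenerates to $\bigoplus_{\ell} \langle a_\ell, b_\ell, c_\ell \rangle$, the Universal Method bounds $\omega$ by the supremum of the numbers $\rho$ which satisfy
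\begin{equation} \label{eq:asi}
\sum_{\ell} (a_\ell b_\ell c_\ell)^{\rho/3} \leq \tilde{R}(T)^n.
\end{equation}
The infimum of these bounds, over all $n$ and all such degenerations, is $\omega_u(T)$. Thus $\omega_u(T) \geq \rho$ whenever every such degeneration satisfies~\eqref{eq:asi}.

\section{Weightings and Degenerations} \label{sec:tools}

Throughout this section, $M = \bigoplus_{\ell=1}^m \langle a_\ell, b_\ell, c_\ell \rangle$ is a tensor over $X,Y,Z$, and $T$ is a tensor over $X',Y',Z'$ which degenerates to $M$ as in~\eqref{eq:degen}.

\subsection{Leading Variables}

\begin{lemma} \label{lem:order}
The sets $X,Y,Z$ can be linearly ordered so that, if $xyz$ and $\hat{x}\hat{y}\hat{z}$ are terms of $M$ with $\hat{x} \geq x$, $\hat{y} \geq y$ and $\hat{z} \geq z$, then the two terms are equal.
\end{lemma}

\begin{proof}
Rename the indices so that the ranges of $i$, $j$ and $k$ in the $m$ summands are $3m$ disjoint sets of powers of $2$. Give $x_{ij}$, $y_{jk}$ and $z_{ki}$ the heights $i-j$, $j-k$ and $k-i$. Two distinct powers of $2$ are determined by their difference, so no two variables have the same height. Order each set by height. The heights in every term add up to $0$, so none of the three inequalities can be strict.
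\end{proof}

Fix these orders. A vector $u \in \F[\lambda]^X$ is an $\F$-linear combination of monomials $\lambda^d e_x$, where $e_x$ is the unit vector at $x$. Sort these monomials by increasing $d$, breaking ties by the order on $X$. If $u \neq 0$ and its first monomial is $\lambda^d e_x$, we call $x$ the \emph{lead} of $u$. Leads in $Y$ and $Z$ are defined in the same way. Two properties are immediate:
\begin{enumerate}
\item[(L1)] Multiplying a vector by a nonzero polynomial does not change its lead.
\item[(L2)] If two vectors have different leads, then their sum is nonzero and has one of those two leads, because the earlier of their first monomials cannot cancel.
\end{enumerate}

\begin{lemma} \label{lem:nonzero}
If the leads $x,y,z$ of $u,v,w$ form a term of $M$, then $T(Au,Bv,Cw) \neq 0$.
\end{lemma}

\begin{proof}
After dividing $u,v,w$ by powers of $\lambda$, we may assume that $u(0),v(0),w(0)$ are nonzero. Their first nonzero coordinates are then $x,y,z$. By Lemma~\ref{lem:order}, $xyz$ is the only term which contributes to $M(u(0),v(0),w(0))$, so this value is nonzero. By~\eqref{eq:degen}, it is the coefficient of $\lambda^h$ in $T(Au,Bv,Cw)$.
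\end{proof}

In particular, $Au \neq 0$ whenever $u \neq 0$: complete the lead of $u$ to a term of $M$, and take $v$ and $w$ to be the corresponding unit vectors. The same holds for $B$ and $C$.

\subsection{Elimination}

\begin{lemma} \label{lem:elim}
Given any linear order on $X'$, there are an injection $f : X \to X'$ and vectors $u^x \in \F[\lambda]^X$ such that, for each $x \in X$, the lead of $u^x$ is $x$ and the last nonzero coordinate of $Au^x$ is $f(x)$.
\end{lemma}

\begin{proof}
Among the vectors with lead $x$ (such as $e_x$), choose $u^x$ so that the last nonzero coordinate of $Au^x$ comes as early as possible. Call this coordinate $f(x)$.

Suppose that $f(x) = f(\hat{x}) = s$ with $x \neq \hat{x}$. Let $p$ and $\hat{p}$ be the entries of $Au^x$ and $Au^{\hat{x}}$ at $s$, both of which are nonzero polynomials, and put
$$u = \hat{p}\, u^x - p\, u^{\hat{x}}.$$
By (L1) and (L2), $u$ is nonzero and has lead $x$ or $\hat{x}$. However, $Au$ vanishes at $s$ and at every later coordinate. This contradicts the choice of $u^x$ or of $u^{\hat{x}}$.
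\end{proof}

\begin{proposition} \label{prop:transfer}
If $T$ has a weighting $\mu$ of cost $\Lambda$, then $M$ has a weighting of cost at most $\Lambda$.
\end{proposition}

\begin{proof}
Order each of $X',Y',Z'$ by nondecreasing weight. Apply Lemma~\ref{lem:elim} to $A$, and likewise to $B$ and $C$. This gives vectors $u^x, v^y, w^z$ and injections $X \to X'$, $Y \to Y'$, $Z \to Z'$, all three of which we denote by $f$. Put $\nu = \mu \circ f$. By injectivity, each of the three totals of $\nu$ is at most $\Lambda$.

Let $xyz$ be a term of $M$. Lemma~\ref{lem:nonzero} gives $T(Au^x, Bv^y, Cw^z) \neq 0$, so $T$ has a term $x'y'z'$ such that $Au^x$, $Bv^y$ and $Cw^z$ are nonzero at $x'$, $y'$ and $z'$, respectively. These coordinates come no later than $f(x)$, $f(y)$ and $f(z)$. Hence
$$\nu(x)\,\nu(y)\,\nu(z) \geq \mu(x')\,\mu(y')\,\mu(z') \geq 1,$$
and $\nu$ is a weighting of $M$.
\end{proof}

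\subsection{From Weightings to Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $\nu$ be the weighting of $M$ from Proposition~\ref{prop:transfer}, and consider one summand $\langle a,b,c \rangle$. For each of its $abc$ terms, AM-GM gives
$$ab\,\nu(x_{ij}) + bc\,\nu(y_{jk}) + ca\,\nu(z_{ki}) \geq 3 (abc)^{2/3}.$$
Averaging over $(i,j,k)$, we get
$$\sum_{i,j} \nu(x_{ij}) + \sum_{j,k} \nu(y_{jk}) + \sum_{k,i} \nu(z_{ki}) \geq 3 (abc)^{2/3}.$$
Now add these inequalities over all the summands. The summands share no variables, so the left-hand sides add up to at most $3\Lambda$.
\end{proof}

\begin{corollary} \label{cor:omega}
If a tensor $T$ has a weighting of cost $\Lambda$, and $\rho \geq 2$ satisfies $\Lambda^{\rho/2} \leq \tilde{R}(T)$, then $\omega_u(T) \geq \rho$.
\end{corollary}

\begin{proof}
Give each variable of $T^{\otimes n}$ the product of the weights of its $n$ components. This is a weighting of cost $\Lambda^n$. If $T^{\otimes n}$ degenerates to $\bigoplus_\ell \langle a_\ell, b_\ell, c_\ell \rangle$, then since $\rho/2 \geq 1$, Theorem~\ref{thm:weights} gives
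$$\sum_\ell (a_\ell b_\ell c_\ell)^{\rho/3} \leq \Big( \sum_\ell (a_\ell b_\ell c_\ell)^{2/3} \Big)^{\rho/2} \leq \Lambda^{n\rho/2} \leq \tilde{R}(T)^n,$$
which is~\eqref{eq:asi}.
\end{proof}

\section{The Lower Bound for Coppersmith-Winograd Tensors} \label{sec:cw}

For a positive integer $q$ and a permutation $\sigma$ of $\{1,\ldots,q\}$, let
$$CW_{q,\sigma} = x_0 y_0 z_{q+1} + x_0 y_{q+1} z_0 + x_{q+1} y_0 z_0 + \sum_{i=1}^q \big( x_i y_{\sigma(i)} z_0 + x_i y_0 z_i + x_0 y_i z_i \big).$$
The tensor $CW_q$ is the case $\sigma = \mathrm{id}$. We prove Theorem~\ref{thm:main} for every $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bilinear forms which multiply $x_0, \ldots, x_{q+1}$ in $CW_{q,\sigma}$ are nonzero, and no two of them share a monomial. The same is then true of the $(q+2)^n$ corresponding forms in $CW_{q,\sigma}^{\otimes n}$, so these are linearly independent. In a tensor of rank $r$, such forms span a space of dimension at most $r$. Hence $\tilde{R}(CW_{q,\sigma}) \geq q+2$.

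Next, give grade $0$ to the variables with index $0$, grade $1$ to those with index in $\{1,\ldots,q\}$, and grade $2$ to those with index $q+1$. For $t>0$, give each variable of grade $d$ the weight $t^{d-2/3}$. The grades in each term add up to $2$, so its weights multiply to $1$. We thus have a weighting of cost
$$\Lambda_q(t) = t^{-2/3}(1 + qt + t^2).$$
Appendix~\ref{app} shows that $t = 16/(9(q+2))$ gives $\Lambda_q(t)^{2.16805/2} < q+2$. Corollary~\ref{cor:omega} now yields $\omega_u(CW_{q,\sigma}) \geq 2.16805$.\footnote{The same argument covers $q=0$. There $t = 2^{-1/2}$ gives cost $3/2^{2/3}$, and hence the lower bound $2.177$.}
\end{proof}

\begin{remark}
Choosing the best $t$ also recovers the bounds of~\cite{alman} for individual $q$. The minimum of $\Lambda_q$ is at the positive root of $4t^2 + qt = 2$. At this root, the probability vector $(p_0,p_1,p_2) = (1,qt,t^2)/(1+qt+t^2)$ has $p_1 + 2p_2 = 2/3$. It therefore equals $(1/3+v,\, 2/3-2v,\, v)$ for some $v \in [0,1/3]$, and
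$$\Lambda_q(t) = p_0^{-p_0}\, (q/p_1)^{p_1}\, p_2^{-p_2}.$$
The right-hand side is the expression whose supremum over $v$ is used in~\cite{alman}, so our bound is at least as strong for every $q$. For example, $q=5$ gives $\Lambda_5(t) \approx 5.77629$ and $\omega_u(CW_{5,\sigma}) \geq 2.21912$.
\end{remark}

\begin{thebibliography}{CLLZ25}

\bibitem[ABZ26]{abz}
A.~Amanov, M.~van den Berg, and J.~Zuiddam.
Multiplying matrices via polynomials: exposition and barriers.
arXiv:2610.30054, 2026.

\bibitem[Alm21]{alman}
J.~Alman.
Limits on the universal method for matrix multiplication.
\emph{Theory of Computing}, 17(1):1--30, 2021. arXiv:1812.08731.

\bibitem[AW18]{aw}
J.~Alman and V.~Vassilevska Williams.
Limits on all known (and some unknown) approaches to matrix multiplication.
In \emph{FOCS}, 2018. arXiv:1810.08671.

\bibitem[BCC$^+$17]{blasiak}
J.~Blasiak, T.~Church, H.~Cohn, J.~A. Grochow, E.~Naslund, W.~F. Sawin, and C.~Umans.
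On cap sets and the group-theoretic approach to matrix multiplication.
\emph{Discrete Analysis}, 2017:3.

\bibitem[CLLZ25]{cllz}
M.~Christandl, F.~Le Gall, V.~Lysikov, and J.~Zuiddam.
Barriers for rectangular matrix multiplication.
\emph{Computational Complexity}, 34(1), Paper 4, 2025. arXiv:2003.03019.

\bibitem[CVZ21]{cvz}
M.~Christandl, P.~Vrana, and J.~Zuiddam.
Barriers for fast matrix multiplication from irreversibility.
\emph{Theory of Computing}, 17(2):1--32, 2021. arXiv:1812.06952.

\bibitem[CVZ23]{universal}
M.~Christandl, P.~Vrana, and J.~Zuiddam.
Universal points in the asymptotic spectrum of tensors.
\emph{J. Amer. Math. Soc.}, 36:31--79, 2023. arXiv:1709.07851.

\bibitem[CW90]{cw}
D.~Coppersmith and S.~Winograd.
Matrix multiplication via arithmetic progressions.
\emph{J. Symbolic Comput.}, 9(3):251--280, 1990.

\bibitem[Der20]{derksen}
H.~Derksen.
The $G$-stable rank for tensors.
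arXiv:2002.08435, 2020.

\bibitem[DLSW26]{dlsw}
M.~L. Do\u{g}an, V.~Lysikov, K.~Sakabe, and M.~Walter.
Tensor value and the $9/4$ bound for matrix multiplication.
arXiv:2611.09716, 2026.

\bibitem[EG17]{eg}
J.~S. Ellenberg and D.~Gijswijt.
On large subsets of $\F_q^n$ with no three-term arithmetic progression.
\emph{Ann. of Math.}, 185(1):339--343, 2017.

\bibitem[Li26]{li}
B.~Li.
Semidirect sums of tensors and the matrix multiplication exponent.
arXiv:2611.04175, 2026.

\bibitem[MS03]{ms}
T.~Mulders and A.~Storjohann.
On lattice reduction for polynomial matrices.
\emph{J. Symbolic Comput.}, 35(4):377--401, 2003.

\bibitem[Ope26]{openai}
OpenAI.
An upper bound of $9/4$ for the matrix multiplication exponent.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[Sch81]{schonhage}
A.~Sch\"onhage.
Partial and total matrix multiplication.
\emph{SIAM J. Comput.}, 10(3):434--455, 1981.

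\bibitem[ST16]{sawintao}
W.~Sawin and T.~Tao.
Notes on the ``slice rank'' of tensors.
Blog post, \emph{What's new}, August 2016.

\bibitem[Str87]{strassen87}
V.~Strassen.
Relative bilinear complexity and matrix multiplication.
\emph{J. Reine Angew. Math.}, 375/376:406--443, 1987.

\bibitem[Str91]{strassen91}
V.~Strassen.
Degeneration and complexity of bilinear maps: some asymptotic spectra.
\emph{J. Reine Angew. Math.}, 413:127--180, 1991.

\bibitem[Tao16]{tao}
T.~Tao.
A symmetric formulation of the Croot-Lev-Pach-Ellenberg-Gijswijt capset bound.
Blog post, \emph{What's new}, May 2016.

\end{thebibliography}

\appendix
\section{Proof that the Weights Work for All $q$} \label{app}

Let $t = 16/(9(q+2))$ and $\gamma = 2/2.16805$. We show that $\Lambda_q(t) < (q+2)^\gamma$ for all $q \geq 1$.

Substituting $q + 2 = 16/(9t)$ gives
$$\frac{\Lambda_q(t)}{(q+2)^{11/12}} = \Big(\frac{9}{16}\Big)^{11/12} \Big( t^{9/4} - 2t^{5/4} + \frac{25}{9}\, t^{1/4} \Big).$$
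The last factor has derivative $t^{-3/4} \big( \frac32 t - \frac56 \big)^2 \geq 0$. Since $t$ decreases as $q$ grows, the left-hand side is nonincreasing in $q$. As $\gamma > 11/12$, the ratio $\Lambda_q(t)/(q+2)^\gamma$ is nonincreasing in $q$ as well, so it suffices to check $q=1$.

For $q=1$ we have $t = 16/27$ and $\Lambda_1(t) = 1417/(2^{8/3} \cdot 3^4)$. The bounds $\ln 1417 < 7.2562973$, $\ln 2 > 0.6931471$ and $\ln 3 > 1.0986122$ give $\ln \Lambda_1(t) < 1.0134563$. Therefore
$$2.16805 \cdot \ln \Lambda_1(t) < 2.197224 < 2 \ln 3,$$
which says that $\Lambda_1(t) < 3^\gamma$. \qed

\end{document}
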